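\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\MT}[1]{\mathbf{MTO}(#1)}
\newcommand{\lra}{\longrightarrow}
\newcommand{\res}{\operatorname{res}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hcoker}{/\!\!/}

\title{The homology of the unoriented Madsen--Tillmann spaces}
\author{Claude}
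\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We calculate the homology of $\Omega_0^\infty\MT{d}$ for every $d$. With $\bF_2$ coefficients it fits into a five-term exact sequence of Hopf algebras, which for $d\le 2$ reduces to the short exact sequences of Randal-Williams. The cohomology ring is polynomial, and we count its generators. We also find every page of the Bockstein spectral sequence, and hence the integral homology in all degrees. The case $d=2$ is the homology of the stable non-orientable mapping class group. As an application we obtain all mod 2 relations among the universal Miller--Morita--Mumford classes.
\end{abstract}
\maketitle

\section{Introduction}

Let $\MT{d}$ be the Thom spectrum of the negative of the universal bundle over $BO_d$, and put $Y_d:=\Omega_0^\infty\MT{d}$. By \cite{GMTW}, $Y_d$ is a component of the loop space of the unoriented $d$-dimensional cobordism category, and its cohomology classes are characteristic classes of bundles of closed $d$-manifolds. By Wahl's stability theorem \cite{Wahl}, $Y_2$ has the homology of the stable non-orientable mapping class group $\mathcal N_\infty$.

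Away from 2 the spectrum $\MT{d}$ is $\Sigma^\infty BO_{d+}$ for even $d$ and is contractible for odd $d$ \cite{KZ1}, so the homology of $Y_d$ is known from \cite{CLM}. From now on coefficients are in $\bF_2$ unless we say otherwise. Following Galatius' work \cite{Galatius} on oriented surfaces, Randal-Williams \cite{RW} proved that
$$H_*(Y_d)\lra H_*(Q_0(BO_{d+}))\lra H_*(Y_{d-1})$$
is a short exact sequence of Hopf algebras for $d=1,2$, and found $H_i(\mathcal N_\infty;\bZ)$ for $i\le6$. Kashiwabara and Zare showed that this exactness fails in general \cite{KZ1}. They also split off certain summands of $\MT{d}$, which make up the whole spectrum when $d=2$, and deduced that $H^*(Y_2)$ is polynomial \cite{KZ1,KZ2}. For $d\ge3$ these summands give only part of the homology, and we know of no earlier calculation of the whole.

Let $K_d$ be the largest unstable quotient of $H^*(\MT{d})$. For an unstable module $K$ write $Sq_0k=Sq^{|k|}k$ and $\Omega K=\Sigma^{-1}(K/Sq_0K)$, and let $U(K)$ be the free unstable algebra on the positive-degree part of $K$, with primitive generators. Our first theorem measures the failure of exactness.

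\begin{MainThm}\label{A}
For every $d\ge1$ there is an exact sequence of Hopf algebras
\begin{multline*}
\bF_2\lra U(\Omega K_{d-1})^*\lra H_*(Y_d)\overset{\omega_*}\lra H_*(Q_0(BO_{d+}))\\
\overset{\partial_*}\lra H_*(Y_{d-1})\lra U(K_{d-1})^*\lra\bF_2 .
\end{multline*}
The two outer terms are trivial if $d\le2$ and non-trivial if $d\ge3$.
\end{MainThm}

The sizes of all the terms can be written down. For a power series $f=\sum f_it^i$, let $f^+$ be $f$ without its constant term, let $f^{\ev}$ be its even part, and put $\Pi(f)=\prod_{i\ge1}(1+t^i)^{f_i}$. Define
\begin{gather*}
r_{s,d}=\prod_{i=1}^d\frac1{1-t^{2^si}}\prod_{i=0}^{s-1}\frac1{1-t^{2^s-2^i}},\qquad
l_{s,d}=\sum_{i=0}^d(-1)^ir_{s+i,d-i},\\
g_d=l_{0,d},\qquad z_d=\sum_{s\ge0}l_{s,d}^+ .
\end{gather*}
Starting from $k_{-1}=0$, define recursively
$$\lambda_d=\frac{k_{d-1}(t)-k_{d-1}(t^2)}t,\qquad k_d=g_d+\lambda_d,\qquad v_d=z_d+\lambda_d^+ .$$

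\begin{MainThm}\label{B}
For every $d\ge0$ the ring $H^*(Y_d)$ is polynomial, with generators counted by $v_d(t)-v_d(t^2)$. Its Poincar\'e series is $\Pi(v_d)$. The Pontrjagin ring $H_*(Y_d)$ is the tensor product of an exterior algebra, with generators counted by $\lambda_d^+$, and a polynomial algebra, with generators counted by $z_d(t)-z_d(t^2)$.
\end{MainThm}

The Hopf algebra $H^*(Y_d)$ itself, with its Steenrod operations, is given by \eqref{pushout} below. Here are the first values. Those for $d=2$ and $i\le6$ agree with \cite{RW}.

\begin{center}
\begin{tabular}{llccccccc}
\toprule
& Degree $i$ &1&2&3&4&5&6&7\\ \midrule
$d=2$& generators of $H^*$ &1&2&3&3&5&6&8\\
& rank of $H^i$ &1&3&6&12&23&45&81\\ \midrule
$d=3$& generators of $H^*$ &2&2&4&3&7&8&12\\
& rank of $H^i$ &2&5&12&25&53&109&215\\ \midrule
$d=4$& generators of $H^*$ &2&3&4&5&9&12&17\\
& rank of $H^i$ &2&6&14&33&73&160&335\\ \bottomrule
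\end{tabular}
\end{center}

For the integral homology, put $n_d=\prod_{i=1}^{d/2}(1-t^{4i})^{-1}$ for even $d$ and $n_d=0$ for odd $d$. For $d\ge1$ put $m_d=(g^{\ev}_{d-1}(t^2)-n_{d-1}(t))/t$ and
$$a_d=\left[\frac{t\,(z_d-z_d^{\ev}(t^2)-n_d^+-m_d)}{1+t}\right]^{\ev},\qquad
c_d=\left[\frac{\lambda_d-\lambda_d^{\ev}(t^2)+m_d}{1+t}\right]^{\ev}.$$

\begin{MainThm}\label{C}
For $d\ge1$ and $r\ge2$, the $r$th page of the mod 2 Bockstein spectral sequence of $Y_d$ has Poincar\'e series
$$P_r=\prod_{i\ge1}\left(\frac1{1-t^i}\right)^{n_{d,i}}
\left(\frac{1+t^{2^{r-1}i-1}}{1-t^{2^{r-1}i}}\right)^{a_{d,i}}
\left(\frac{1+t^{2^{r-1}i+1}}{1-t^{2^{r-1}i}}\right)^{c_{d,i}} .$$
With $P_1=\Pi(v_d)$, the number of summands $\bZ/2^r$ in $H_i(Y_d;\bZ)$ is therefore the coefficient of $t^i$ in $(P_r-P_{r+1})/(1+t)$, for every $r\ge1$.
\end{MainThm}

Together with the known results away from 2, this determines every group $H_i(Y_d;\bZ)$. For example,
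$$H_7(\mathcal N_\infty;\bZ_{(2)})\cong(\bZ/2)^{49}\oplus(\bZ/4)^2\oplus\bZ/8.$$
In Section \ref{classes} we apply these results to characteristic classes.

The main step is to show that the leading terms of the transfers from $BO_d$ to $BO_{d-1}$ form a complex which is exact except at one end. The corresponding complex for the Steinberg summands of the $BO_d$ occurs in Kuhn and Priddy's proof of the mod 2 Whitehead conjecture \cite{KP}, and was applied to $\MT{d}$ in \cite{KZ2}. To treat the whole of $BO_d$ we adapt the freeness arguments of Thom \cite{Thom} and Milnor--Moore \cite[Theorem 4.4]{MM}, and Priddy's use of admissible bases \cite{Priddy}. We then induct with the Eilenberg--Moore spectral sequence, as in \cite{RW}. The role of destabilisation in the homology of infinite loop spaces is studied in general by Kuhn and McCarty \cite{KM}.

\section{Recollections}

\subsection{The spectra $\MT{d}$}
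There are cofibre sequences \cite[Proposition 3.1]{GMTW}
$$\MT{d}\overset\omega\lra\Sigma^\infty BO_{d+}\overset\partial\lra\MT{d-1},$$
where $\MT0=S^0$ and we set $\MT{-1}=*$. The composite $\tau=\omega\partial$ is the Becker--Gottlieb transfer of the sphere bundle $BO_{d-1}\to BO_d$ \cite[Remark 4.1]{RW}. Clearly $\tau\tau$ is null. The description of $\MT d$ away from 2 shows that $\pi_1Y_d$ is a finite 2-group.

Write $B_d=H^*(BO_d)=\bF_2[x_1,\dots,x_d]^{\Sigma_d}$. By the Thom isomorphism,
$$N_d:=H^*(\MT d)=(x_1\cdots x_d)^{-1}B_d,\qquad\text{with } Sq^i(x^{-1})=x^{i-1}.$$
The cofibre sequence induces
\begin{equation}\label{ses}
0\lra B_d\lra N_d\overset\res\lra\Sigma^{-1}N_{d-1}\lra0,
\end{equation}
where $\res$ takes the coefficient of $x_d^{-1}$. In particular $\partial$ is zero on the cohomology of spectra. The module $K_d$ is the quotient of $N_d$ by the span of the $Sq^iy$ with $i>|y|$. We abbreviate $A_d=H_*(Y_d)$ and $C_d=H_*(Q_0(BO_{d+}))$, and write $A_d^*$ and $C_d^*$ for their duals.

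\subsection{Hopf algebras}
We use the following facts from \cite{MM} about connected abelian Hopf algebras of finite type. Such an algebra is free over any Hopf subalgebra, so Poincar\'e series multiply in short exact sequences. It is polynomial if and only if it has no nilpotents. A map of Hopf algebras is injective if it is injective on primitives.

Let $V$ be a graded vector space with a degree-doubling linear map $\xi$, and let $V^+$ be its positive-degree part. Put $U(V)=S^*(V^+)/(v^2-\xi v)$, with $V^+$ primitive. Its primitives are exactly $V^+$, and each Hopf subalgebra is $U(V')$ for some $V'\subset V^+$. Filtering by word length gives the exterior algebra $\Lambda(V^+)$, so if $V$ has Poincar\'e series $f$ then $U(V)$ has series $\Pi(f)$. The dual $U(V)^*$ is an exterior algebra. If $\xi$ is injective then $U(V)$ is polynomial on a basis of $V^+/\xi V^+$. For an unstable module we take $\xi=Sq_0$, and call the module \emph{reduced} if $Sq_0$ is injective.

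\subsection{The Eilenberg--Moore spectral sequence}
\begin{lem}\label{EM}
Let $p:E\to Y$ be an infinite loop map of connected spaces of finite type, with $\pi_1Y$ a finite 2-group and $H^*(Y)$ and $J=p^*H^*(Y)$ polynomial. Let $W$ be the Hopf kernel of $p^*$, and let $\Phi_0$ be the identity component of the fibre $\Phi$. Then $H^*(E)\hcoker J\to H^*(\Phi_0)$ is injective, and the Poincar\'e series of $\Phi_0$ is that of $H^*(E)\hcoker J$ multiplied by $\prod(1+t^{|w|-1})$, taken over the polynomial generators $w$ of $W$ with $|w|>1$. Moreover the loop suspension $QW\to H^*(\Omega_0Y)$ is injective on classes of degree greater than $1$.
\end{lem}
\begin{proof}
A finite 2-group acts nilpotently on each $H_i(\Phi)$, so the spectral sequence converges strongly \cite{Dwyer}. An algebra section of $H^*(Y)\to J$ gives $H^*(Y)\cong W\otimes J$, and $H^*(E)$ is free over $J$. Thus
$$E_2=\Tor_{H^*(Y)}(H^*(E),\bF_2)\cong (H^*(E)\hcoker J)\otimes\Lambda(\Sigma^{-1}QW).$$
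This algebra is generated by $\Tor_0$ and $\Tor_1$, so the spectral sequence collapses. The components of $\Phi$ are translates of $\Phi_0$, and their maps to the connected space $E$ correspond up to homotopy. This proves the first two claims.

Taking $E=*$ shows that the loop suspension $QH^*(Y)\to H^*(\Omega Y)$ is injective, and $QW$ is a subspace of $QH^*(Y)$. A suspension class is primitive, so in positive degrees it is determined by its restriction to $\Omega_0Y$.
\end{proof}

\subsection{Araki--Kudo operations and the weight filtration}\label{weight}
Our reference is \cite[Part I]{CLM}. For a connected space $Z$ of finite type, let $R_s(Z)$ be spanned by the symbols $Q^Iy=Q^{a_1}\cdots Q^{a_s}y$, linear in $y\in H_*(Z)$, subject to the Adem relations and to $Q^av=0$ for $a<|v|$. Put $R=\bigoplus_s R_s(Z)$. A basis consists of the $Q^Iy$ with $y$ in a basis of $H_*(Z)$ and
$$a_i\le2a_{i+1},\qquad a_i\ge a_{i+1}+\dots+a_s+|y|.$$
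The Adem relations rewrite any other monomial using lexicographically smaller sequences. The map $\xi v=Q^{|v|}v$ is injective, and the Bockstein satisfies $\beta Q^a=(a-1)Q^{a-1}$. We write $R_{s,d}=R_s(BO_d)$ and $R_d=\bigoplus_sR_{s,d}$. Counting the basis shows that $R_{s,d}$ has Poincar\'e series $r_{s,d}$.

Give $R_s(Z)$ \emph{weight} $2^s$, and let $\bP=S^*(R)/(v^2-\xi v)$, this time including degree zero. Sending $y$ to $\bar y=y-\epsilon(y)[0]$, where $\epsilon$ is the augmentation, identifies $H_*(Q(Z_+))$ with the localisation of $\bP$ at $[1]=1+\bar1$. Let $F^m$ be the ideal generated by the elements of weight at least $m$. The associated graded algebra is $\bP$. The ideal $F^1$ is the augmentation ideal, and $F^2$ is the kernel of the homology suspension on $F^1$. The Cartan formula gives $Q^aF^m\subset F^{2m}$. If $\psi y=\sum y'\otimes y''$ then
\begin{equation}\label{coprod}
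\psi\bar y=\bar y\otimes1+1\otimes\bar y+\sum\bar y'\otimes\bar y'' .
\end{equation}
Hence the coproduct preserves the filtration, and $R$ is primitive in the associated graded.

Translation of components identifies $H_*(Q_0(Z_+))$ with the quotient of $H_*(Q(Z_+))$ by the ideal $(\bar1)$, naturally for stable maps. So $H_*(Q_0(Z_+))\cong U(R)$ as an algebra with Bockstein. It inherits a filtration, finite in each degree, whose associated graded Hopf algebra is $U(R)$.

Finally, the ring $C_d^*$ is polynomial. Indeed, the dual $\mathsf V$ of the squaring map is a ring endomorphism of $H_*(Q(BO_{d+}))$ with $\mathsf VQ^{2a}=Q^a\mathsf V$. It is onto on $H_*(BO_d)$ because $B_d$ has no nilpotents, so it is onto.

\subsection{The Bockstein spectral sequence}\label{elementary}
For an even-degree class $y$ in the homology of an infinite loop space, put $\theta(y)=y\,\beta y+Q^{|y|}\beta y$. In cohomology, where $\beta=Sq^1$, put $\theta(y)=y\,\beta y+Sq^{|y|}\beta y$. In both cases $\beta_2[y^2]=[\theta(y)]$, and $\beta_{r+1}[x^2]=[x\,\beta_rx]$ for $r\ge2$ and $|x|$ even (\cite{Browder}, \cite[Proposition 6.8]{May}).

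It follows that the Bockstein spectral sequence receives maps from the following spectral sequences, which are those of Cartan's elementary complexes.
\begin{enumerate}
\item[(0)] If $y$ has even degree and lifts to an integral class, $\cC_0(y)$ is $\bF_2[y]$ with no differentials.
\item[(1)] If $y$ has even degree, $\cC_1(y)$ has $r$th page $\bF_2[y^{2^{r-1}}]\otimes\Lambda[y^{2^{r-1}-1}w]$, and $\beta_r$ takes the first generator to the second. On first pages the map is $y^k\mapsto y^k$, $y^{2k}w\mapsto y^{2k}\beta y$ and $y^{2k+1}w\mapsto y^{2k}\theta(y)$.
\item[(2)] If $y$ has odd degree, $\cC_2(y)$ has first page $\Lambda[y]\otimes\bF_2[\beta y]$ and second page $\bF_2$. The map takes each basis monomial to itself.
\end{enumerate}
Multiplication then gives maps from tensor products of these.

\section{A basis for the cohomology of $BO_d$}

For homogeneous $b\in B_{d-1}$ and $j\ge|b|$, define
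\begin{equation}\label{defT}
T^jb=\sum_{i=1}^d\sum_{e=0}^{|b|}x_i^{j-e}\,(Sq^eb)(x_1,\dots,\widehat{x_i},\dots,x_d)\in B_d .
\end{equation}
Let $D_d\subset B_d$ be the span of these classes, with $D_0=0$, and put $G_d=B_d/D_d$.

\begin{lem}\label{Tprops}
\begin{enumerate}
\item If $\tilde b\in N_d$ is homogeneous and $\res\tilde b=b$, then $T^jb=Sq^{j+1}\tilde b$.
\item $D_d$ is closed under the Steenrod squares.
\item If $b\in B_{d-2}$, $j'\ge|b|$ and $j'+|b|\le j\le2j'$, then $T^jT^{j'}b$ is a sum of classes $T^ib'$ with $i>j$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\tilde b=\sum_ix_i^{-1}b(x_1,\dots,\widehat{x_i},\dots,x_d)$, part (1) is the Cartan formula. Two lifts differ by a class in $B_d$ of degree $|b|-1$, and $Sq^{j+1}$ kills such a class.

For (2), $Sq^aT^jb$ vanishes if $a>2j$. Otherwise the Adem relation writes it as a sum of terms $Sq^{a+j+1-c}Sq^c\tilde b$ with $2c\le a$. Since $a+j-c\ge|b|+c$, such a term is $T^{a+j-c}Sq^cb$.

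For (3), choose $\hat b\in N_d$ with $\res\res\hat b=b$. Then
$$T^jT^{j'}b=Sq^{j+1}Sq^{j'+1}\hat b=\sum_{2c\le j+1}\binom{j'-c}{j+1-2c}Sq^{j+j'+2-c}Sq^c\hat b .$$
Here $c\le j'$, and a non-zero coefficient forces $c\ge j+1-j'>|b|$. So each term is $T^{j+j'+1-c}T^{c-1}b$, and $j+j'+1-c>j$.
\end{proof}

Call $J=(j_1,\dots,j_k)$ \emph{allowed} for a class $g$ if $j_i>2j_{i+1}$ for $i<k$ and $j_k\ge|g|$. The empty sequence is always allowed. If $J$ is allowed and non-empty, then $T^Jg=T^{j_1}\cdots T^{j_k}g$ is defined and has degree at most $2j_1$.

Restriction to $BO_k\times BO_{d-k}$ gives maps $\Delta_k:B_d\to B_k\otimes G_{d-k}$, which commute with $Sq_0$. Put $\Delta=(\Delta_1,\dots,\Delta_d)$. Suppose that $f$ is homogeneous and $\Delta f\ne0$. Take the least $k\ge1$ with $\Delta_kf\ne0$, and expand $\Delta_kf=\sum_Ex^E\otimes\gamma_E$ over monomials in $x_1,\dots,x_k$. Take the largest $E$ with $\gamma_E\ne0$, comparing first by degree and then lexicographically. We call $x^E\otimes\gamma_E$ the \emph{leading term} of $f$.

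\begin{lem}\label{leading}
Let $g\in B_{d-k}$ have non-zero image $\gamma\in G_{d-k}$, and let $J$ be allowed for $g$ and of length $k\ge1$. Then $T^Jg$ has leading term $x^J\otimes\gamma$.
\end{lem}
\begin{proof}
In \eqref{defT} the terms with $i>l$ add up to an element of $B_l\otimes D_{d-l}$, by the Cartan formula. The remaining terms give
$$\Delta_l(T^jb)=\sum_e(T^{j-e}\otimes Sq^e)\Delta_{l-1}(b)\quad(l\ge1),\qquad \Delta_0(T^jb)=0 .$$
Here a term is read as zero when $e$ exceeds the degree of the second factor. So $\Delta_l(T^Jg)=0$ for $l<k$, and $\Delta_k(T^Jg)$ is $T^J(1)\otimes\gamma$ plus terms whose first factor has smaller degree, where $1\in B_0$.

It remains to see that the lexicographically largest monomial of $T^J(1)$ is $x^J$. This is clear for $k=1$. By induction and symmetry, every exponent in $b=T^{j_2}\cdots T^{j_k}(1)$ is at most $j_2$. Every exponent in $Sq^eb$ is then at most $2j_2<j_1$. In \eqref{defT} for $T^{j_1}b$, the exponent of $x_1$ therefore reaches $j_1$ only when $i=1$ and $e=0$. That term is $x_1^{j_1}b(x_2,\dots,x_k)$.
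\end{proof}

For each $d$, fix homogeneous representatives $\mathcal G_d\subset B_d$ for a basis of $G_d$.

\begin{prop}\label{basis}
\begin{enumerate}
\item The classes $T^Jg$, with $g\in\mathcal G_{d-k}$ and $J$ allowed for $g$ and of length $k\ge0$, form a basis of $B_d$.
\item If $T^Jg$ is a basis element, $j\ge|T^Jg|$ and $(j,J)$ is not allowed for $g$, then $T^jT^Jg$ is a sum of basis elements whose first index exceeds $j$.
\item $G_d$ is reduced.
\end{enumerate}
\end{prop}
\begin{proof}
We induct on $d$. In a fixed degree, downward induction on $j$ using Lemma \ref{Tprops}(3) shows that every $T^jb$ is a sum of classes $T^Jg$ as in (1) with $j_1\ge j$. It also proves (2). So the $T^Jg$ with $J$ non-empty span $D_d$.

By Lemma \ref{leading}, a non-trivial homogeneous combination of these classes has a non-zero leading term $x^J\otimes\gamma$, with $J$ allowed for $\gamma$. This proves (1), and shows that $\Delta$ is injective on $D_d$.

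For (3), suppose that $f$ is homogeneous and $f^2\in D_d$. If $\Delta f\ne0$, let $x^E\otimes\gamma$ be the leading term of $f$. By induction $Sq_0\gamma\ne0$, so $f^2$ has leading term $x^{2E}\otimes Sq_0\gamma$. Thus $2E$ is allowed for $Sq_0\gamma$, which says exactly that $E$ is allowed for $\gamma$. Adding $T^Eg$ to $f$, where $g$ represents $\gamma$, cancels the leading term and preserves the condition $f^2\in D_d$. After finitely many such steps $\Delta f=0$. Then $\Delta(f^2)=0$, so $f^2=0$ and $f=0$. The original $f$ therefore lies in $D_d$.
\end{proof}

\section{The map $\tau$ on homology}

For $y\in H_*(BO_d)$ and $2j\ge|y|$, define $yT^j\in H_*(BO_{d-1})$ by $\langle yT^j,b\rangle=\langle y,T^jb\rangle$. Let $\delta:R_{s,d}\to R_{s+1,d-1}$ be given by
$$\delta(Q^Iy)=\sum_jQ^IQ^j(yT^j),$$
with $\delta=0$ for $d=0$. Put $L_{s,d}=\ker\delta\subset R_{s,d}$ and $L_d=\bigoplus_sL_{s,d}$. By definition $L_{0,d}=G_d^*$.

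\begin{prop}\label{transfer}
We have $\tau_*F^m\subset F^{2m}$, and the induced map of associated graded algebras restricts to $\delta$ on $R_d$. In particular $\delta^2=0$, and $\delta$ commutes with $\beta$ and $\xi$.
\end{prop}
\begin{proof}
A stable map $\Sigma^\infty Z_+\to\Sigma^\infty Z'_+$ which is zero on homology takes each $\bar y$ into $F^2$, and hence takes $F^m$ into $F^{2m}$. By \eqref{coprod}, the image of $\bar y$ modulo $F^3$ is additive in such maps. Since $\tau$ is such a map, and $\tau_*$ commutes with products and operations, it suffices to show that $\tau_*\bar y\equiv\delta y$ modulo $F^3$.

Let $H=O_1^d$. The map $H_*(BH)\to H_*(BO_d)$ is onto, so we may take $y$ to be the image of $e_{i_1}\otimes\dots\otimes e_{i_d}$, where $e_i$ is dual to $x^i$. The double coset formula (\cite{Feshbach}, \cite[IV.6]{LMS}) expresses the restriction of $\tau$ to $BH$ as a sum over the orbit-type components of $H\backslash S^{d-1}$. Each contributes the transfer to its isotropy group, followed by the tangent representation of that group, multiplied by its compactly supported Euler characteristic. This orbit space is a simplex. Its open faces correspond to the non-empty $S\subset\{1,\dots,d\}$, and have isotropy groups $H_S=\prod_{i\notin S}O_1$. So the restriction is
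$$\sum_{S\neq\emptyset}(-1)^{|S|-1}\bigl(\Sigma^\infty BH_+\overset{\mathrm{trf}}\lra\Sigma^\infty BH_{S+}\lra\Sigma^\infty BO_{d-1\,+}\bigr).$$
The transfer here is a composite of $|S|$ transfers for double covers, each of which is zero on homology. The terms with $|S|\ge2$ therefore take $F^1$ into $F^4$.

For $|S|=1$ the second map is induced by the standard inclusion. The transfer from $BO_1\times Z$ to $Z$ takes $e_i\otimes z$ to $\sum_eQ^{i+e}(Sq^e_*z)$; see \cite[Lemma 3.1 and the proof of Theorem 4.3]{RW}. The same formula holds for the barred classes. Let $y_p$ be the image in $H_*(BO_{d-1})$ of the tensor with its $p$th factor omitted. We have shown that
$$\tau_*\bar y\equiv\sum_{p=1}^d\sum_eQ^{i_p+e}\bigl(\overline{Sq^e_*y_p}\bigr)\pmod{F^3}.$$
Comparison with \eqref{defT} shows that the argument of $Q^j$ is $yT^j$.
\end{proof}

\begin{prop}\label{exact}
For $s\ge1$ the sequence $R_{s-1,d+1}\overset\delta\to R_{s,d}\overset\delta\to R_{s+1,d-1}$ is exact. Consequently $L_{s,d}$ has Poincar\'e series $l_{s,d}$ for all $s\ge0$.
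\end{prop}
\begin{proof}
Let $y_{J,g}$ be the basis dual to that of Proposition \ref{basis}, and consider the resulting basis $Q^Iy_{J,g}$ of $R_{s,d}$, where $I=(a_1,\dots,a_s)$. Call a basis element
\begin{itemize}
\item a \emph{source} if $J\ne\emptyset$ and either $I=\emptyset$ or $a_s\le2j_1$;
\item a \emph{target} if $I\ne\emptyset$ and either $J=\emptyset$ or $a_s>2j_1$.
\end{itemize}
For $s\ge1$ each basis element is exactly one of these. Writing $J=(j_1,J')$, the rule
$$Q^Iy_{J,g}\longmapsto Q^{(I,j_1)}y_{J',g}$$
is a degree-preserving bijection from the sources in $R_{s,d}$ to the targets in $R_{s+1,d-1}$.

By Proposition \ref{basis}(2), $y_{J,g}T^j$ is zero for $j>j_1$ and is $y_{J',g}$ for $j=j_1$. So $\delta$ takes a source to the corresponding target, plus terms $Q^IQ^jy'$ with $j<j_1$. After applying the Adem relations, these other terms involve only sequences lexicographically smaller than $(I,j_1)$. Thus $\delta$ is injective on the span of the sources.

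In each degree, the ranks of the maps into and out of $R_{s,d}$ therefore add up to at least its dimension. As $\delta^2=0$, the sequence is exact. It follows that there are exact sequences
\begin{equation}\label{Lses}
0\lra L_{s,d}\lra R_{s,d}\overset\delta\lra L_{s+1,d-1}\lra0\qquad(s\ge0),
\end{equation}
and these give the Poincar\'e series.
\end{proof}

Let $Z_d$ be the Hopf kernel of $\tau_*:C_d\to C_{d-1}$, so that $Z_d^*=C_d^*\hcoker\tau^*C_{d-1}^*$.

\begin{cor}\label{kernel}
For the filtrations induced from $C_d$,
$$\gr(\tau_*C_{d+1})=U\Bigl(\bigoplus_{s\ge1}L_{s,d}\Bigr),\qquad \gr Z_d=U(L_d).$$
In positive degrees, the cohomology suspension $B_d\to C_d^*\to Z_d^*$ has kernel $D_d$.
\end{cor}
\begin{proof}
Both associated graded objects are Hopf subalgebras of $U(R_d)$, say $U(V)$ and $U(V')$, where $V$ and $V'$ are graded by weight. Since $\tau_*$ annihilates the augmentation ideals of $\tau_*C_{d+1}$ and $Z_d$, Proposition \ref{transfer} gives $V,V'\subset L_d^+$. It also shows that $V$ contains $\delta R_{d+1}^+$ and has nothing in weight 1. Proposition \ref{exact} now identifies $V$.

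The Poincar\'e series of $C_d$ is the product of those of $Z_d$ and $\tau_*C_d$, so \eqref{Lses} forces $V'=L_d^+$. Finally, the homology suspension is the projection to weight 1. In positive degrees it therefore maps $Z_d$ onto $L_{0,d}=G_d^*$, which is the dual of the last claim.
\end{proof}

\section{The homology of $\Omega_0^\infty\MT{d}$}

Destabilisation is right exact, and $D_d$ maps to zero in $K_d$ by Lemma \ref{Tprops}(1). So \eqref{ses} gives an exact sequence
\begin{equation}\label{Kseq}
G_d\lra K_d\overset\res\lra\Omega K_{d-1}\lra0 .
\end{equation}
The module $S$ in the next proof is the Singer construction of \cite{LZ}.

\begin{lem}\label{nilp}
Suppose that $K_{d-1}$ is reduced. If $f\in K_d$ and $Sq_0f=0$, then $f$ maps to zero in $\Omega K_{d-1}$.
\end{lem}
\begin{proof}
Write $K=K_{d-1}$ and $x=x_d$. For $k\in K$ put $St(k)=\sum_ax^{|k|-a}Sq^ak$, and let $S\subset\bF_2[x]\otimes K$ be the $\bF_2[x]$-span of these classes. Since $Sq_0St(k)=St(Sq_0k)$, the module $S$ is closed under $Sq_0$.

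We first show that if $h\in\bF_2[x]\otimes K$ is homogeneous and $Sq_0h\in S$, then $h\in S$. In a non-zero homogeneous element of $S$, the term $x^jk$ of highest degree in $x$ has $j\ge|k|$. If $h$ has highest term $x^jk$, then $Sq_0h$ has highest term $x^{2j}Sq_0k$, because $K$ is reduced. So $j\ge|k|$. Subtract $x^{j-|k|}St(k)$ from $h$ and repeat.

Now let $u\in x^{-1}\bF_2[x]\otimes K$ have degree $e$, and let $k$ be its coefficient of $x^{-1}$. The Cartan formula gives
$$Sq^iu=x^{i-e-2}St(k)\quad(i>e),\qquad Sq^eu=x^{-2}\bigl(St(k)+Sq_0(xu)\bigr).$$
By the first formula, the map $N_d\subset x^{-1}\bF_2[x]\otimes N_{d-1}\to x^{-1}\bF_2[x]\otimes K$ takes the kernel of $N_d\to K_d$ into $x^{-1}S$. Let $u$ be the image of a representative of $f$. Then $Sq^eu\in x^{-1}S$, so $Sq_0(xu)\in S$ by the second formula. Hence $xu\in S$. Setting $x=0$ shows that $k=\res f$ lies in $Sq_0K$.
\end{proof}

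The cohomology suspension is linear over the Steenrod algebra and takes values in the primitives. It therefore induces a map of Hopf algebras $\sigma^*:U(K_d)\to A_d^*$.

\begin{thm}\label{induction}
The following hold for every $d\ge0$.
\begin{enumerate}
\item The map $G_d\to K_d$ is injective, and $K_d$ is reduced with Poincar\'e series $k_d$.
\item The map $\sigma^*$ is an isomorphism onto the Hopf kernel of $\partial^*:A_d^*\to C_{d+1}^*$, and $\partial^*A_d^*=\tau^*C_d^*$.
\item The map $\omega^*$ induces an injection $Z_d^*\to A_d^*$, and $A_d^*$ is polynomial with Poincar\'e series $\Pi(v_d)$.
\end{enumerate}
\end{thm}
\begin{proof}
We induct on $d$, starting from the trivial case $d=-1$. Apply Lemma \ref{EM} to $\partial:Q_0(BO_{d+})\to Y_{d-1}$, for which $\Phi_0=Y_d$. By induction $J=\tau^*C_{d-1}^*$, which is polynomial as it lies in $C_d^*$. Also $W=U(K_{d-1})$, so $\Sigma^{-1}QW=\Omega K_{d-1}$, which has series $\lambda_d$. The lemma and Corollary \ref{kernel} show that $Z_d^*\to A_d^*$ is injective, and that $A_d^*$ has series $\Pi(z_d)\Pi(\lambda_d)=\Pi(v_d)$.

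By Corollary \ref{kernel}, the composite $G_d^+\to K_d^+\to A_d^*$ is then injective. Suppose next that $f\in K_d^+$ has non-zero image in $\Omega K_{d-1}$. Then $\res f$ is indecomposable in $W$. The restriction of $\sigma^*f$ along $\Omega_0Y_{d-1}\to Y_d$ is the loop suspension of $\sigma^*\res f$, which is non-zero by Lemma \ref{EM}. By \eqref{Kseq}, $\sigma^*$ is therefore injective on $K_d^+$, and hence on $U(K_d)$.

We have also shown that $G_d\to K_d$ is injective in positive degrees. In degree zero, $T^01=d$, so $G_d$ vanishes there if $d$ is odd. If $d$ is even, $1\in B_d$ is non-zero in $K_d$, since it evaluates to $\chi(\mathbb{RP}^d)=1$ on the element of $\pi_0\MT d$ defined by $\mathbb{RP}^d$. Thus \eqref{Kseq} is short exact, and $K_d$ has series $g_d+\lambda_d=k_d$. If $Sq_0f=0$ in $K_d$, then $f\in G_d$ by Lemma \ref{nilp}, and $f=0$ by Proposition \ref{basis}(3). This proves (1).

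Since $\partial$ is zero on the cohomology of spectra, the Hopf kernel of $\partial^*:A_d^*\to C^*_{d+1}$ contains $U(K_d)$, which has series $\Pi(k_d)$. The image of $\partial^*$ contains $\tau^*C_d^*$, which has series $\Pi(z_d-g_d)$ by Corollary \ref{kernel}. The product of these two series is already $\Pi(v_d)$, so both inclusions are equalities. This proves (2).

Finally, $A_d^*$ is an extension of the polynomial algebra $\tau^*C_d^*$ by the polynomial algebra $U(K_d)$, and so is polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{induction}(2), $A_d^*$ is generated by $U(K_d)$ and $Z_d^*$. So the map
\begin{equation}\label{pushout}
Z_d^*\otimes_{U(G_d)}U(K_d)\lra H^*(Y_d)
\end{equation}
is onto. Both sides have series $\Pi(v_d)$, so it is an isomorphism of Hopf algebras over the Steenrod algebra. In particular $A_d^*\hcoker Z_d^*\cong U(\Omega K_{d-1})$. Splicing this with Theorem \ref{induction}(2) for $d-1$, and dualising, gives the exact sequence.

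We have $k_0=1$ and $k_1=0$, so the outer terms are trivial for $d\le2$. For $d\ge3$ the coefficient of $t^3$ in $g_{d-1}$ is $1$ or $2$. Hence $K_{d-1}$ is non-zero in degree 3, and $\Omega K_{d-1}$ is non-zero in degree 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
A polynomial algebra with Poincar\'e series $\Pi(f)$ has generators counted by $f(t)-f(t^2)$. The claims about cohomology thus follow from Theorem \ref{induction}(3). The algebra $A_d$ is an extension of $Z_d$ by the exterior algebra $U(\Omega K_{d-1})^*$. As $Z_d\subset C_d$ is polynomial, the extension splits as algebras.
\end{proof}

\section{Integral homology}

\subsection{The first Bockstein}
Write $\cH(M)$ for the homology of $M$ with respect to $\beta$. The space $\bigoplus_dN_d^*$ is a polynomial algebra on the classes $e_i$ dual to $x^i$, for $i\ge-1$, and $\beta e_{2i}=e_{2i-1}$. Its homology is $\bF_2[e_0^2,e_2^2,\dots]$, so $\cH(N_d)$ has series $n_d$. By \eqref{ses}, the map $\cH(B_d)\to\cH(N_d)$ is an isomorphism for even $d$, and the connecting map $\cH(N_{d-1})\to\cH(B_d)$ is an isomorphism for odd $d$. Recall also that $\cH(B_d)=\bF_2[w_2^2,w_4^2,\dots]$, and that all torsion in $H_*(BO_d;\bZ)$ has order 2.

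\begin{lem}\label{HL}
\begin{enumerate}
\item For $s\ge1$, the map $\xi$ induces isomorphisms $R^{\ev}_{s-1,d}\to\cH(R_{s,d})$ and $L^{\ev}_{s-1,d}\to\cH(L_{s,d})$.
\item The map $\cH(B_d)\to\cH(G_d)^{\ev}$ is onto, and its target has series $n_d$.
\item $\cH(G_d)^{\odd}$ has series $m_d$, lies in degrees $3$ mod $4$, and maps to zero in $\cH(K_d)$.
\end{enumerate}
\end{lem}
\begin{proof}
A basis element of $R_{s,d}$ is $Q^av$, where $v$ is a basis element of $R_{s-1,d}$. The index $a$ runs upwards from $|v|$, either without bound or to an even bound. The formula for $\beta Q^a$ pairs all of these, except for $\xi v$ when $|v|$ is even. This proves (1) for $R$. For $L$, induct on $d$. In the long exact sequence of \eqref{Lses}, the map $\cH(R_{s,d})\to\cH(L_{s+1,d-1})$ is identified with $\delta:R^{\ev}_{s-1,d}\to L^{\ev}_{s,d-1}$. This is onto, with kernel $L^{\ev}_{s-1,d}$.

The map $\delta$ identifies the dual of $D_d$ with $L_{1,d-1}$. If $\delta y=\xi y'$ and $|b|=|y'|$, then $\langle y,T^{|b|}b\rangle=\langle y',b\rangle$. So by (1), $b\mapsto[T^{|b|}b]$ induces a degree-doubling isomorphism $G^{\ev}_{d-1}\to\cH(D_d)$. For $|b|$ even we have
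\begin{equation}\label{Tsq}
T^{|b|}b=Sq^1(Sq^{|b|}\tilde b),\qquad \res Sq^{|b|}\tilde b=b^2 .
\end{equation}
Hence the image of $[T^{|b|}b]$ in $\cH(B_d)$ is the image of $[b^2]\in\cH(N_{d-1})$ under the connecting map. It follows that $\cH(D_d)\to\cH(B_d)$ is zero for even $d$ and onto for odd $d$. The long exact sequence of $D_d\to B_d\to G_d$ now gives (2) and the first two claims of (3).

An odd class in $\cH(G_d)$ has a representative $f\in B_d$ with $Sq^1f=T^{|b|}b$ for some $b$ of even degree. By \eqref{Tsq}, $f+Sq^{|b|}\tilde b$ is a cycle of odd degree in $N_d$, and so is a boundary. Since $|\tilde b|<|b|$, the class $Sq^{|b|}\tilde b$ is zero in $K_d$. So $f$ is a boundary in $K_d$.
\end{proof}

\begin{lem}\label{HK}
Let $M=\Omega K_{d-1}$. Then $\cH(M)$ lies in even degrees. The map $Sq_0$ takes $M^{\ev}$ isomorphically onto the part of $\cH(M)$ in degrees $0$ mod $4$. The connecting map of \eqref{Kseq} takes the part in degrees $2$ mod $4$ isomorphically onto $\cH(G_d)^{\odd}$.
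\end{lem}
\begin{proof}
We prove this by induction, together with the statement that $Sq_0:K_d^{\ev}\to\cH(K_d)$ is onto and that $\cH(K_d)$ has series $n_d+\lambda_d^{\ev}(t^2)$. The latter is clear for $d=0$.

Write $K=K_{d-1}$ and consider $0\to Sq_0K\to K\to\Sigma M\to0$. The differential vanishes on $Sq_0K$, and $Sq_0K\to\cH(K)$ is onto by induction. So $\cH(M)$ is the kernel of this last map, shifted down by two degrees.

The kernel contains $Sq_0y=Sq^1Sq^{|y|-1}y$ for each $y$ of odd degree. The corresponding class in $\cH(M)$ is $Sq_0$ applied to the image of $y$ in $M^{\ev}=\Sigma^{-1}K^{\odd}$. These classes make up the part in degrees $0$ mod $4$. The rest of the kernel lies in $Sq_0K^{\ev}$, and has series
$$k^{\ev}_{d-1}(t^2)-n_{d-1}-\lambda^{\ev}_{d-1}(t^2)=t\,m_d .$$
So the part of $\cH(M)$ in degrees $2$ mod $4$ has series $m_d/t$. By Lemma \ref{HL}(3) the connecting map takes it onto $\cH(G_d)^{\odd}$, and hence isomorphically.

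What remains of the long exact sequence is
$$0\lra\cH(G_d)^{\ev}\lra\cH(K_d)\lra Sq_0M^{\ev}\lra0 .$$
Both ends are spanned by squares of classes of even degree, which completes the induction.
\end{proof}

\subsection{The higher Bocksteins}
\begin{proof}[Proof of Theorem \ref{C}]
We construct a map from a known spectral sequence to the cohomology Bockstein spectral sequence of $Y_d$, and show that it is an isomorphism on first pages.

\emph{Step 1: generators in homology.} All choices in this step are homogeneous in degree and weight. Choose sets $\cY_1',\cY_2'\subset L_d^+$, of even and of odd degree respectively, which $\beta$ together maps bijectively to a basis of $\beta L_d^+$. Choose sets of cycles $\cY_0'$ and $\cW$ representing bases of the even and odd parts of $\cH(L_{0,d}^+)$. By Lemma \ref{HL}(1) and induction on degree, $\cW$ together with
\begin{equation}\label{list}
\{\xi^ry\mid r\ge0,\ y\in\cY_0'\cup\cY_1'\cup\beta\cY_2'\}\cup\beta\cY_1'\cup\cY_2'
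\end{equation}
is a basis of $L_d^+$. Let $V'$ be the span of \eqref{list}. By Lemma \ref{HL}, the set $\cY_0'$ is counted by $n_d^+$, and the series $p$ counting $\cY_1'\cup\cY_2'$ satisfies
$$(1+t^{-1})p=z_d-z_d^{\ev}(t^2)-n_d^+-m_d .$$
So $\cY_1'$ is counted by $a_d$.

Now $\cH(R_d)$ lies in even degrees, so $\cW\subset\beta R_d$. Also $\cH(L_{0,d})^{\ev}$ injects into $\cH(R_{0,d})$, by Lemma \ref{HL}(2). We can therefore enlarge the $\cY_i'$ to sets $\cY_i$ which play the same roles for $R_d^+$, with $\cW\subset\beta(\cY_1\setminus\cY_1')$. The list \eqref{list}, formed with the $\cY_i$, is then a basis of $R_d^+$.

\emph{Step 2: a factor of the spectral sequence of $Q_0(BO_{d+})$.} Regard the $\cY_i$ as subsets of $C_d\cong U(R_d)$. The elements of $\cY_0$ are $\beta$-cycles in $H_*(BO_d)$, so they lift to integral classes. Section \ref{elementary} gives a map from $\cC=\bigotimes_i\bigotimes_{y\in\cY_i}\cC_i(y)$ to the homology Bockstein spectral sequence of $Q_0(BO_{d+})$.

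Filter $C_d$ by weight, and then filter $\gr C_d=U(R_d)$ by word length. The resulting associated graded Hopf algebra is $\Lambda(R_d^+)$, and in it $\theta(y)$ has the same symbol as $y\,\beta y$. So the monomial basis of the first page of $\cC$ is taken to the basis of square-free monomials, and the map is an isomorphism.

Let $\cC'$ be the tensor factor of $\cC$ indexed by the $\cY_i'$. Projecting to $\cC'$ and dualising gives a map from $\cC'^*$ to the cohomology Bockstein spectral sequence of $Q_0(BO_{d+})$. Composing with $\omega^*$ gives a map to that of $Y_d$.

\emph{Step 3: generators in cohomology.} Let $M=\Omega K_{d-1}$. Choose sets $\cU_1,\cU_2\subset K_d^+$, of even and of odd degree respectively, which $\beta$ together maps bijectively to a basis of $\beta M$. Choose $\cU_1'\subset K_d^+$ lifting cycles which represent a basis of the part of $\cH(M)$ in degrees $2$ mod $4$. By Lemma \ref{HK}, $\beta\cU_1'$ lies in $G_d$ and represents a basis of $\cH(G_d)^{\odd}$. By the same lemma and induction on degree,
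\begin{equation}\label{list2}
\{Sq_0^ru\mid r\ge0,\ u\in\cU_1\cup\cU_1'\cup\beta\cU_2\}\cup\beta\cU_1\cup\cU_2
\end{equation}
maps to a basis of $M^+$. The set $\cU_1'$ is counted by $m_d/t$, and the series $q$ counting $\cU_1\cup\cU_2$ satisfies $(1+t)q=\lambda_d-\lambda_d^{\ev}(t^2)-m_d/t$. So $\cU_1\cup\cU_1'$ is counted by $c_d$.

We claim that the products of basis elements of the first page of $\cC'^*$ with square-free monomials in $\beta\cU_1'$ form a basis of $Z_d^*$. By Corollary \ref{kernel}, the two filtrations of Step 2 give $Z_d^*$ the associated graded algebra $\Lambda((L_d^+)^*)$, and $L_d^+=V'\oplus\langle\cW\rangle$. The symbols of the basis of $\cC'^*$ are the square-free monomials in a basis of the annihilator of $\cW$. The symbols of the elements of $\beta\cU_1'$ are the corresponding linear functionals on $L_{0,d}$, and these pair perfectly with $\langle\cW\rangle$. This proves the claim.

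\emph{Step 4: conclusion.} The cup product gives a map from
\begin{equation}\label{model}
\cC'^*\otimes\bigotimes_{u\in\cU_1\cup\cU_1'}\cC_1(u)\otimes\bigotimes_{u\in\cU_2}\cC_2(u)
\end{equation}
to the cohomology Bockstein spectral sequence of $Y_d$. By \eqref{pushout}, $A_d^*$ is free over $Z_d^*$ on the square-free monomials in \eqref{list2}. Filtering by their length gives the associated graded algebra $Z_d^*\otimes\Lambda(M^+)$.

In this filtration $\theta(u)$ has the same symbol as $u\,\beta u$. For $u\in\cU_1$ the product has length 2, and the correction $Sq^{|u|}\beta u$ has length at most 1. For $u\in\cU_1'$ the product has length 1, and the correction lies in $G_d$, so has length 0. By the claim in Step 3, the monomial basis of \eqref{model} therefore maps to a basis of $A_d^*$.

So the map is an isomorphism on the first page, and hence on every page. For $r\ge2$ the $r$th page of \eqref{model} has series $P_r$, whose three factors come from $\cY_0'$, $\cY_1'$ and $\cU_1\cup\cU_1'$ respectively.
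\end{proof}

When $d=2$ we have $\Omega K_1=0$, so \eqref{model} is just $\cC'^*$. This settles the question about higher pages left open in \cite[Section 5.1]{RW}.

\begin{cor}
The map $Y_2\to Q_0(BO_{2+})$ is injective on every page of the homology Bockstein spectral sequence.
\end{cor}

This particular case can also be deduced from the splitting in \cite{KZ2} together with the theorem of \cite{KP}.

\section{Relations among characteristic classes}\label{classes}

For $c\in B_d$ of degree greater than $d$, let $\kappa_c\in H^*(Y_d)$ be the cohomology suspension of $c/w_d\in N_d$. This is the universal generalised Miller--Morita--Mumford class: on a bundle of closed $d$-manifolds it gives the fibre integral of $c$ of the vertical tangent bundle. For $c$ of positive degree, $\bar\nu_c=\kappa_{cw_d}$ is the class defined using the transfer in \cite[Section 2.4]{RW}. Kashiwabara and Zare found some relations among the $\bar\nu_c$ for all $d$, and a complete set for $d=2$ \cite{KZ2}. We can now give a complete set in every dimension.

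\begin{thm}
The classes $\kappa_c$ generate a polynomial subalgebra of $H^*(Y_d)$ isomorphic to $U(K_d)$, with generators counted by $k_d(t)-k_d(t^2)$. The classes $\bar\nu_c$ generate a polynomial subalgebra isomorphic to $U(G_d)$, with generators counted by $g_d(t)-g_d(t^2)$. All relations among the $\bar\nu_c$ follow from linearity in $c$ together with
$$\bar\nu_{c^2}=\bar\nu_c^{\,2},\qquad \bar\nu_{T^jb}=0\quad(b\in B_{d-1},\ j\ge|b|,\ j>0).$$
\end{thm}
\begin{proof}
The two subalgebras are the images of $U(K_d)$ and $U(G_d)$ under $\sigma^*$. By Theorem \ref{induction}, $\sigma^*$ is injective and $G_d\subset K_d$ are reduced modules with series $g_d$ and $k_d$. The displayed relations are a presentation of $U(G_d)$.
\end{proof}

\end{document}
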